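\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\nabla}
\newcommand{\ba}{\mathbf a}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title{\bf Logarithmic decay of hyperbolic equations in $C^1$ domains with boundary damping of any dimension above $n-2$}
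\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider hyperbolic equations with Lipschitz coefficients in a bounded $C^1$ domain of $\R^n$, damped through the Neumann boundary condition. The damping may be any nonzero nonnegative bounded measurable function or, more generally, any Frostman measure of dimension greater than $n-2$. We prove an exponential resolvent estimate and deduce decay at the rate $1/\ln t$ known for smooth data. The threshold $n-2$ is sharp. The proof rests on a Carleman estimate for the Neumann problem in $C^1$ domains and on an interpolation inequality with observation on a fractal part of the boundary.
\end{abstract}

\noindent{\bf 2020 Mathematics Subject Classification}. Primary 93D15; Secondary 35B40, 35B60, 35L20.

\medskip

\noindent{\bf Key Words}. Logarithmic decay, boundary damping, $C^1$ domain, Frostman measure, Carleman estimate, doubling index.

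\section{Introduction and main result}

Let $n\ge2$, and let $\Om\subset\R^n$ be a bounded connected open set of class $C^1$, with outer unit normal $\nu$ and surface measure $dS$. We write $B(x,r)$ for an open ball and $B_r=B(0,r)$. The letters $C$ and $c$ stand for positive constants whose values may change.

Let $\ba=(a^{jk})_{n\times n}$ be a real symmetric matrix function such that, for some $\beta>0$,
\begin{equation}\label{coef}
\ba\ \text{is Lipschitz on }\ol\Om,\qquad \ba(x)\xi\cdot\xi\ge\beta|\xi|^2\quad\forall\,(x,\xi)\in\ol\Om\times\R^n,
\end{equation}
and put $\cP=\dv(\ba\n\,\cdot)$. The damping is a nonnegative Borel measure $\mu$ on $\pa\Om$. We assume that, for some $\alpha>n-2$,
\begin{equation}\label{fro}
\mu\ne0,\qquad \mu(B(x,r))\le Cr^\alpha\quad\forall\,x\in\R^n,\ r>0.
\end{equation}
Our subject is the long time behavior of the system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
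u_{tt}-\cP u=0&\text{in }\R^+\times\Om,\\[1mm]
(\ba\n u\cdot\nu)\,dS+u_t\,d\mu=0&\text{on }\R^+\times\pa\Om,\\[1mm]
(u(0),u_t(0))=(u^0,u^1)&\text{in }\Om,
\end{array}\right.
\end{equation}
whose boundary condition is understood in the weak sense (\ref{dom}) below.

The usual feedback $\ba\n u\cdot\nu+a(x)u_t=0$ corresponds to $d\mu=a\,dS$. By H\"older's inequality, (\ref{fro}) then holds for every nonzero $a\ge0$ in $L^p(\pa\Om)$, $n-1<p\le\infty$. By Frostman's lemma, every compact subset of $\pa\Om$ of Hausdorff dimension greater than $n-2$ carries a measure satisfying (\ref{fro}). In the plane, for instance, the damping may act on a Cantor set of arbitrarily small positive dimension.

For smooth $\Om$, $\ba$ and $a$, logarithmic decay is due to Lebeau and Robbiano \cite{LR}, and the rate $1/\ln t$ follows from the work of Burq \cite{B}. In general no better rate holds (see \cite{LR}). Fu \cite{Fu} obtained this rate for $\pa\Om\in C^2$, $\ba\in C^2$ and $a\in C^1$, in which case the damping acts on an open set. For interior damping and Lipschitz coefficients, Burq and Moyano \cite{BM} treated sets of positive measure, and Le Balc'h and Thabouti \cite{LT} treated unbounded dampings. Both papers work with $C^{1,1}$ boundaries. An abstract decay result for measure-valued dampings is given in \cite{CST}.

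The results closest to ours are those of Burq and Zuily \cite{BZ} and of Chen, Liu and Liu \cite{CLL}. They prove, respectively, propagation of smallness and spectral inequalities for the Neumann problem, from boundary sets of positive surface measure, when the coefficients are Lipschitz and the boundary is $C^{1,1}$. These are the elliptic estimates needed for (\ref{sys}) when $\pa\Om\in C^{1,1}$ and $a\in L^\infty$, and we regard that case as essentially known. It relies on a reflection which keeps the coefficients Lipschitz, so that the theorem of Logunov and Malinnikova \cite{LM} on gradients applies. No such reflection is available in a $C^1$ domain. Moreover, that theorem covers only sets of codimension slightly larger than one. The full range of codimensions less than two was conjectured in \cite{LM}, and was obtained for harmonic functions by Foster and Gallegos \cite{FG}.

Put $H=H^1(\Om)\times L^2(\Om)$. Functions in $H^1(\Om)$ have traces in $L^2(\mu)$ (Lemma \ref{trace}). Let $D(A)$ consist of those $(u^0,u^1)\in H^1(\Om)\times H^1(\Om)$ for which $\cP u^0\in L^2(\Om)$ and
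\begin{equation}\label{dom}
\int_\Om\big(\ba\n u^0\cdot\n\ol\zeta+\cP u^0\,\ol\zeta\,\big)dx+\int_{\pa\Om}u^1\ol\zeta\,d\mu=0\qquad\forall\,\zeta\in H^1(\Om),
\end{equation}
and set $A(u^0,u^1)=(u^1,\cP u^0)$. This operator generates a $C_0$-semigroup on $H$ (Lemma \ref{gen}). Constants are stationary solutions of (\ref{sys}), so a constant has to be subtracted in any statement of decay in $H$, including that of \cite{Fu}. We therefore put
\[
u_\infty=\frac1{\mu(\pa\Om)}\Big(\int_\Om u^1dx+\int_{\pa\Om}u^0d\mu\Big),\qquad H_0=\{(u^0,u^1)\in H;\ u_\infty=0\},
\]
and denote by $A_0$ the restriction of $A$ to $D(A)\cap H_0$.

Here is our main result.

\begin{theorem}\label{main}
Let $\Om$ be of class $C^1$, let $\ba$ satisfy (\ref{coef}), and let $\mu$ satisfy (\ref{fro}) with $\alpha>n-2$. For every integer $k\ge1$ there is $C_k>0$ such that
\begin{equation}\label{decay}
\|e^{tA}(u^0,u^1)-(u_\infty,0)\|_H\le\frac{C_k}{[\ln(2+t)]^k}\|(u^0,u^1)\|_{D(A^k)}
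\end{equation}
for all $(u^0,u^1)\in D(A^k)$ and all $t\ge0$.
\end{theorem}

We derive it from a bound on the resolvent.

\begin{theorem}\label{res}
With $\Om$, $\ba$ and $\mu$ as in Theorem \ref{main}, there is $C>0$ such that every $\lambda\in\mathbb C$ with $-e^{-C|\operatorname{Im}\lambda|}/C\le\operatorname{Re}\lambda\le0$ belongs to the resolvent set of $A_0$, and
\[
\|(A_0-\lambda I)^{-1}\|_{\mathcal L(H_0)}\le Ce^{C|\operatorname{Im}\lambda|}.
\]
\end{theorem}

As far as we know, these results are new in two independent respects. In $C^1$ domains they are new even for $\cP=\Delta$ and continuous $a$. For the full range $\alpha>n-2$ they are new even when $\Om$ and $\ba$ are of class $C^\infty$.

\begin{remark}
Decay fails for $\alpha=n-2$. Let $\Om=B_1$, $\cP=\Delta$, and let $\mu$ be the $(n-2)$-dimensional Hausdorff measure on $\pa\Om\cap\{x_1=0\}$. If $\phi$ is a Neumann eigenfunction which is odd in $x_1$, with eigenvalue $\xi^2$, then $\cos(\xi t)\phi(x)$ is a smooth periodic solution of (\ref{sys}). Nor can ``Lipschitz'' be replaced by ``H\"older'' in (\ref{coef}): for $n=3$, Filonov \cite{Fi} constructed a matrix $\ba$, H\"older continuous of every order less than one, for which $\cP$ has a compactly supported eigenfunction.
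\end{remark}

As in \cite{LR,Fu}, we add a variable and reduce Theorem \ref{res} to an elliptic interpolation inequality. The proof of that inequality has three parts. The first is a Carleman estimate for the Neumann problem near a Lipschitz graph of small slope. Its boundary layer is controlled by a Liouville theorem, so that the normal is never differentiated. In the second part, this estimate is turned into a maximum principle for limits of $\tau^{-1}\ln|v|$, where $v$ is a solution with large doubling index $\tau$. We deduce that the doubling index is almost monotone, and that the boundary points at which it stays near a given level lie close to the boundary of a convex subset of the tangent plane. This is where the number $n-2$ comes from. The third part is a covering argument.

Several ideas are borrowed. The interior Carleman computation is H\"ormander's \cite{H}, and the sign condition on the weight at the boundary is that of \cite{LR}. The limits are the half-relaxed limits of Barles and Perthame \cite{BP}, and we use the fact that $\ln|x|$ is a limiting Carleman weight \cite{KSU}. Propagation of smallness through the decay of doubling indices comes from \cite{LM}. Related arguments for the Dirichlet problem in $C^1$ domains are in \cite{T,LMNN}. The sorting of scales into good and bad ones follows the quantitative stratification of Cheeger, Naber and Valtorta \cite{CNV}. We do not know whether Theorem \ref{main} holds in every Lipschitz domain.

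Section \ref{s2} contains auxiliary facts, and Section \ref{s3} the Carleman estimate. The doubling index is studied in Section \ref{s4}, and the interpolation inequality is proved in Section \ref{s5}. Theorems \ref{res} and \ref{main} follow in Sections \ref{s6} and \ref{s7}.

\section{Some preliminaries}\label{s2}

We start with the functional setting. The first lemma is a special case of a classical trace inequality (see \cite{M}).

\begin{lemma}\label{trace}
One has $\|u\|_{L^2(\mu)}\le C\|u\|_{H^1(\Om)}$ for $u\in H^1(\Om)\cap C(\ol\Om)$. Hence the trace extends to a bounded map from $H^1(\Om)$ to $L^2(\mu)$.
\end{lemma}

\begin{proof}
Extend $u$ to a continuous function in $H^1(\R^n)$ of comparable norm, and let $u_r(x)$ be its mean over $B(x,r)$. Poincar\'e's inequality gives $|u_r(x)-u_{r/2}(x)|^2\le Cr^{2-n}\int_{B(x,r)}|\n u|^2$. By Fubini's theorem and (\ref{fro}),
\[
\|u_r-u_{r/2}\|_{L^2(\mu)}\le Cr^{(\alpha-n+2)/2}\|\n u\|_{L^2(\R^n)}.
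\]
Sum over $r=2^{-j}$, $j\ge0$, and use $|u_1|\le C\|u\|_{L^2(\R^n)}$.
\end{proof}

\begin{lemma}\label{gen}
The formula $\|(u^0,u^1)\|_0^2=\int_\Om(\ba\n u^0\cdot\n\ol{u^0}+|u^1|^2)dx$ defines an equivalent norm on $H_0$. For this norm $A_0$ generates a contraction semigroup, and
\begin{equation}\label{diss}
\operatorname{Re}(A_0U,U)_0=-\|u^1\|_{L^2(\mu)}^2,\qquad U=(u^0,u^1)\in D(A_0).
\end{equation}
Moreover, $A_0$ has a bounded inverse, and $A=0\oplus A_0$ on $H=\mathbb C(1,0)\oplus H_0$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality and Lemma \ref{trace}, the condition $u_\infty=0$ bounds the mean of $u^0$ by $C\|(u^0,u^1)\|_0$. Hence the norms are equivalent. Taking $\zeta=1$ in (\ref{dom}) shows that $A$ takes its values in $H_0$. Since $A(1,0)=0$, this gives the decomposition. Taking $\zeta=u^1$ gives (\ref{diss}).

Let $F=(f^0,f^1)\in H_0$. By the Lax--Milgram lemma, there is $u^0\in H^1(\Om)$ with
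\[
\int_\Om\big(\ba\n u^0\cdot\n\ol\zeta+(u^0-f^0-f^1)\ol\zeta\,\big)dx+\int_{\pa\Om}(u^0-f^0)\ol\zeta\,d\mu=0\qquad\forall\,\zeta\in H^1(\Om).
\]
Then $U=(u^0,u^0-f^0)\in D(A)$ and $U=F+AU\in H_0$. So $I-A_0$ is onto, and the Lumer--Phillips theorem applies.

Finally, $A_0U=F$ means that $u^1=f^0$ and $\int_\Om\ba\n u^0\cdot\n\ol\zeta=-\int_\Om f^1\ol\zeta-\int_{\pa\Om}f^0\ol\zeta\,d\mu$ for all $\zeta$. This Neumann problem is solvable because $F\in H_0$, and the condition $U\in H_0$ fixes the additive constant. Thus the closed operator $A_0$ is bijective.
\end{proof}

From here to the end of Section \ref{s5} we work in $\R^m$, $m=n+1$, with real valued functions unless otherwise stated. We write $x=(x',x_m)$ and $\Pi=\{x_m=0\}$. The following interior estimate is known (combine \cite[Section 5]{ARRV} with Caccioppoli's inequality).

\begin{lemma}\label{inter}
Let $\mathcal O\subset\R^m$ be bounded, open and connected, let $B\Subset\mathcal O$ be a ball, and let $G\Subset\mathcal O$ be open. Let $Q$ be a symmetric, Lipschitz, uniformly elliptic matrix function. There are $C>0$ and $\theta\in(0,1)$ such that every solution $z\in H^1(\mathcal O)$ of $\dv(Q\n z)=0$ satisfies $\|z\|_{H^1(G)}\le C\|z\|_{L^2(B)}^\theta\|z\|_{L^2(\mathcal O)}^{1-\theta}$.
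\end{lemma}

Next we describe the local model of the boundary.

\begin{definition}
Let $0<\e\le1/10$. An \emph{$\e$-flat pair} consists of a function $g:\R^{m-1}\to\R$ and a symmetric $m\times m$ matrix function $Q$ on $\R^m$, both $\e$-Lipschitz, with $g(0)=0$ and $|Q-I|\le\e$. With it we associate
\[
d(x)=x_m-g(x'),\quad D=\{d>0\},\quad T(x)=(x',x_m+g(x')),\quad L=\dv(Q\n\,\cdot).
\]
We say that $u$ is a \emph{solution with data $(f,b)$} in an open set $\mathcal O$ if $u\in H^1(D\cap\mathcal O)$, $f\in L^2(D\cap\mathcal O)$, $b\in L^2(\pa D\cap\mathcal O)$, and
\[
\int_DQ\n u\cdot\n\zeta\,dx=-\int_Df\zeta\,dx+\int_{\pa D}b\zeta\,dS
\]
for all Lipschitz $\zeta$ with compact support in $\mathcal O$. Finally, $\cS_\e(R)$ is the set of nonzero functions on $B_R$ of the form $v(x)=u(T(x',|x_m|))$, where $u$ is a solution with data $(0,0)$ in $T(B_R)$ for some $\e$-flat pair.
\end{definition}

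If $u$ has data $(0,0)$ in $\mathcal O$ and $\zeta\in C_0^\infty(\mathcal O)$, then $\zeta u$ is a solution in $\R^m$ with data
\begin{equation}\label{cut}
f=2Q\n\zeta\cdot\n u+uL\zeta,\qquad b=u\,Q\n\zeta\cdot\nu,
\end{equation}
where $\nu$ is the outer normal of $D$. A change of variables $x\mapsto y+rx$, with $y\in\pa D$ and $0<r\le1$, preserves $\e$-flatness. By Lemma \ref{inter}, a function $v\in\cS_\e(R)$ does not vanish identically on any ball. Therefore
\begin{equation}\label{scale}
v(y+r\,\cdot)\in\cS_\e(R')\qquad\text{if }y\in\Pi,\ 0<r\le1,\ B(y,rR')\subset B_R.
\end{equation}
The quadratic mean and the doubling index of $v$ are
\[
E(y,r)=\Big(\frac1{|B_r|}\int_{B(y,r)}v^2dx\Big)^{1/2},\qquad N(y,r)=\log_2\frac{E(y,2r)}{E(y,r)}\ge-\frac m2 .
\]

Each $v\in\cS_\e(R)$ solves, in the whole ball $B_R$, a divergence form elliptic equation whose measurable coefficient matrix is within $C\e$ of $I$. The De Giorgi--Nash--Moser estimates \cite[Chapter 8]{GT} thus give two facts.
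\begin{itemize}
\item[(P1)] $v$ is continuous, and $|v(x)|\le CE(x,r)$ whenever $B(x,r)\subset B_R$.
\item[(P2)] If $\e_j\to0$ and $v_j\in\cS_{\e_j}(R)$ is bounded in $L^2(B_R)$, then a subsequence converges locally uniformly in $B_R$ to a harmonic function which is even in $x_m$.
\end{itemize}
If $v$ is harmonic, the orthogonality of its homogeneous Taylor terms at $y$ gives
\begin{equation}\label{harm}
E(y,r)^2=\sum_{l\ge0}c_lr^{2l},\qquad c_l\ge0,\quad c_0=v(y)^2,
\end{equation}
where $c_l=0$ exactly when the term of degree $l$ vanishes. For harmonic $v\ne0$, it follows that $N(y,r)$ is nonnegative and nondecreasing in $r$.

We end this section with a Liouville theorem and its quantitative form.

\begin{lemma}\label{liou}
Let $p\in\R^m$ with $p_m>0$. If $v$ is harmonic in $\R^m$, even in $x_m$, and $\int_{\{x_m>0\}}e^{2p\cdot x}(1+|x|)^{-m-1}v^2dx<\infty$, then $v=0$.
\end{lemma}

\begin{proof}
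Put $\Lambda=|p|+1$. By evenness and interior estimates on unit balls, $v$ and its derivatives of order at most two are bounded by $Ce^{\Lambda|x'|-p_m|x_m|/2}$. Hence the Fourier transform $\hat v(x',\xi)$ of $v$ in $x_m$ is holomorphic for $|\operatorname{Im}\xi|<p_m/2$. For real $\xi$ it satisfies $\Delta_{x'}\hat v=\xi^2\hat v$ and $|\hat v|\le Ce^{\Lambda|x'|}$.

The mean of $\hat v(\cdot,\xi)$ over the sphere with center $x'$ and radius $r$ equals $\hat v(x',\xi)$ times the mean of $e^{r\xi\vartheta_1}$ over $\vartheta\in S^{m-2}$. Indeed, both are regular radial solutions of the same equation, and they agree at $r=0$. If $|\xi|>\Lambda$, the mean of $e^{r\xi\vartheta_1}$ is not $O(e^{\Lambda r})$, so $\hat v(x',\xi)=0$. By analyticity, $\hat v=0$.
\end{proof}

\begin{lemma}\label{unit}
Let $p\in\R^m$ with $p_m>0$, and let $\eta>0$. There is $R\ge10$ such that, for every $R^{-1}$-flat pair and every solution $u$ with data $(f,b)$ in $B_R$,
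\[
\|u\|_{H^1(D\cap B_5)}^2\le\eta\int_{D\cap B_R}\frac{e^{2p\cdot x}u^2}{(1+|x|)^{m+1}}dx+R\Big(\|f\|_{L^2(D\cap B_R)}^2+\|b\|_{L^2(\pa D\cap B_R)}^2\Big).
\]
\end{lemma}

\begin{proof}
Otherwise, for each integer $R=j\ge10$ there is a counterexample with $\|u_j\|_{H^1(D_j\cap B_5)}=1$. Its weighted integral is at most $1/\eta$, and the norms of $f_j$ and $b_j$ tend to zero. For $1\le r\le j/2$, Caccioppoli's inequality and the trace inequality give
\begin{equation}\label{cacc}
\|u_j\|_{H^1(D_j\cap B_r)}\le C_r\big(\|u_j\|_{L^2(D_j\cap B_{2r})}+\|f_j\|_{L^2}+\|b_j\|_{L^2}\big).
\end{equation}
So a subsequence of $u_j\circ T_j$ converges, weakly in $H^1$ and strongly in $L^2$ of every upper half-ball. The limit is harmonic in $\{x_m>0\}$ and satisfies the homogeneous Neumann condition. By Fatou's lemma, Lemma \ref{liou} applies to its even extension, so the limit is zero. Now (\ref{cacc}) with $r=5$ contradicts the normalization.
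\end{proof}

\section{Carleman estimate for elliptic equations with Neumann condition on a rough boundary}\label{s3}

Let $x^0\in\{x_m\ge0\}$, let $\vp$ be smooth near $x^0$, and put $p=\n\vp(x^0)$, $\Gamma=\vp''(x^0)$. We call $\vp$ \emph{admissible at $x^0$} if $p\ne0$,
\begin{equation}\label{adm}
\Gamma(p,p)+\Gamma(\xi,\xi)>0\qquad\text{whenever }\xi\cdot p=0,\ |\xi|=|p|,
\end{equation}
and, in case $x^0\in\Pi$, also $p_m>0$.

\begin{theorem}\label{carl}
Let $\vp$ be admissible at $x^0$. There are $\rho,\e,\tau_0,C>0$ such that
\begin{equation}\label{car}
\tau\int_De^{2\tau\vp}(|\n u|^2+\tau^2u^2)dx\le C\Big(\int_De^{2\tau\vp}f^2dx+\tau\int_{\pa D}e^{2\tau\vp}b^2dS\Big)
\end{equation}
for every $\e$-flat pair, every $\tau\ge\tau_0$, and every solution $u$ with data $(f,b)$ in $\R^m$ which vanishes outside a compact subset of $B(x^0,\rho)$.
\end{theorem}

\begin{proof}
There are three steps. We write $\|\cdot\|$ for the $L^2$ norm and $\|w\|_\tau^2=\|\n w\|^2+\tau^2\|w\|^2$. The constants in Steps 1 and 2 remain valid when $\rho$ and $\e$ are decreased and $\tau_0$ is increased.

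\medskip

{\it Step 1.} Suppose first that $u\in H^2(\R^m)$ has compact support in $B(x^0,\rho)$. Put $w=e^{\tau\vp}u$, $V=Q\n\vp$ and $q=V\cdot\n\vp$. Then
\[
e^{\tau\vp}Lu=P_1w+P_2w-\tau(\dv V)w,\qquad P_1w=Lw+\tau^2qw,\quad P_2w=-2\tau V\cdot\n w.
\]
Integration by parts gives, with summation over repeated indices,
\[
(P_1w,P_2w)=\tau\int\Big[2Q^{jk}\pa_kV^l\,\pa_jw\,\pa_lw-\dv(Q^{jk}V)\,\pa_jw\,\pa_kw+\tau^2\dv(qV)w^2\Big]dx.
\]
Let $\mathcal D=\int(|\n w|^2-\tau^2|p|^2w^2)dx$. Freezing the coefficients, we get
\begin{equation}\label{cross}
(P_1w,P_2w)\ge2\tau\int\big[\Gamma(\n w,\n w)+\tau^2\Gamma(p,p)w^2\big]dx-\tau(\operatorname{tr}\Gamma)\mathcal D-C(\e+\rho)\tau\|w\|_\tau^2,
\end{equation}
and also
\begin{equation}\label{err}
\begin{aligned}
|\mathcal D|&\le\|P_1w\|\,\|w\|+C(\e+\rho)\|w\|_\tau^2,\\
\|p\cdot\n w\|^2&\le\tau^{-2}\|P_2w\|^2+C(\e+\rho)\|w\|_\tau^2 .
\end{aligned}
\end{equation}
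By (\ref{adm}), there is $\kappa\in\R$ such that $\Gamma(p,p)+\kappa|p|^2>0$ and $\Gamma-\kappa I$ is positive definite on $p^\perp$. Then $\Gamma(\xi,\xi)-\kappa|\xi|^2\ge c|\xi|^2-C(p\cdot\xi)^2$ on $\R^m$. So the integral in (\ref{cross}) is at least $c\|w\|_\tau^2-C\|p\cdot\n w\|^2+\kappa\mathcal D$. For small $\e+\rho$, (\ref{cross}) and (\ref{err}) yield
\[
(P_1w,P_2w)\ge c\tau\|w\|_\tau^2-C\tau^{-1}\|P_2w\|^2-C\tau\|P_1w\|\,\|w\|.
\]
We insert this into $\|P_1w+P_2w\|^2\le2\|e^{\tau\vp}Lu\|^2+C\tau^2\|w\|^2$ and obtain, for large $\tau$,
\begin{equation}\label{int}
\tau\|w\|_\tau^2+\tau^2\|V\cdot\n w\|^2\le C\|e^{\tau\vp}Lu\|^2 .
\end{equation}
Since $Q$ is Lipschitz, solutions belong to $H^2_{\rm loc}(D)$. If $x^0\notin\Pi$, then $B(x^0,\rho)\Subset D$ for small $\rho$ and $\e$, and (\ref{car}) follows from (\ref{int}).

\medskip

{\it Step 2.} Now let $x^0\in\Pi$, and let $u$ be as in the theorem. Put
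\[
J=\int_{\{0<d<3/\tau\}}e^{2\tau\vp}(|\n u|^2+\tau^2u^2)dx,\qquad K=\tau^2\int_D\frac{e^{2\tau\vp}u^2}{(1+\tau d)^2}dx .
\]
Mollify the indicator function of $\{d>2/\tau\}$ at scale $1/(2\tau)$. Since $d$ is $2$-Lipschitz, this gives a smooth $\chi$ with $\chi=0$ for $d\le1/\tau$, $\chi=1$ for $d\ge3/\tau$, $|\n\chi|\le C\tau$ and $|\n^2\chi|\le C\tau^2$. Applying (\ref{int}) to $\chi u$, we find that $W=e^{\tau\vp}\chi u$ satisfies
\begin{equation}\label{W}
\tau\|W\|_\tau^2+\tau^2\|V\cdot\n W\|^2\le C\big(\|e^{\tau\vp}f\|^2+\tau^2J\big).
\end{equation}
For small $\e+\rho$ we have $V\cdot\n d\ge p_m/2$ almost everywhere in $B(x^0,\rho)$. Therefore
\[
\frac{p_m}2\int\frac{W^2}{d^2}dx\le-\int W^2\,V\cdot\n\frac1d\,dx=\int\frac Wd\,(2V\cdot\n W+W\dv V)dx,
\]
which gives the Hardy inequality $\|W/d\|\le C(\|V\cdot\n W\|+\|W\|)$. Also $K\le\|W/d\|^2+J$. Together with (\ref{W}), this shows that
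\begin{equation}\label{two}
\tau\int_De^{2\tau\vp}(|\n u|^2+\tau^2u^2)dx+\tau^2K\le C_0\big(\|e^{\tau\vp}f\|^2+\tau^2J\big).
\end{equation}

\medskip

{\it Step 3.} It remains to absorb $J$. Let $\eta>0$, and take $R$ from Lemma \ref{unit}. We require that $\e\le1/R$, that $|\n\vp-p|\le1/R$ in $B(x^0,2\rho)$, and that $\tau\ge\max(1,2R/\rho)$.

Let $y=(y',g(y'))$. If $B(y,R/\tau)$ meets $B(x^0,\rho)$, then it is contained in $B(x^0,2\rho)$, and
\[
|\tau\vp(x)-\tau\vp(y)-\tau p\cdot(x-y)|\le1\qquad\text{for }x\in B(y,R/\tau).
\]
Apply Lemma \ref{unit} to $u(y+\cdot/\tau)$ and multiply by $\tau^{2-m}e^{2\tau\vp(y)}$. The result is
\begin{equation}\label{loc}
\begin{aligned}
&\int_{D\cap B(y,5/\tau)}e^{2\tau\vp}(|\n u|^2+\tau^2u^2)dx\le C\eta\tau^2\int_D\frac{e^{2\tau\vp}u^2}{(1+\tau|x-y|)^{m+1}}dx\\
&\qquad+C_R\tau^{-2}\Big(\int_{D\cap B(y,R/\tau)}e^{2\tau\vp}f^2dx+\tau\int_{\pa D\cap B(y,R/\tau)}e^{2\tau\vp}b^2dS\Big),
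\end{aligned}
\end{equation}
where $C$ depends only on $p$. For all other $y$ the left side vanishes, so (\ref{loc}) still holds.

We integrate (\ref{loc}) with respect to $\tau^{m-1}dy'$. If $0<d(x)<3/\tau$ and $|x'-y'|<1/\tau$, then $|x-y|<5/\tau$. So the integral of the left side is at least $cJ$. On the right side, $|x-y|\ge\max(|x'-y'|,d(x)/2)$ implies
\[
\tau^{m-1}\int_{\R^{m-1}}(1+\tau|x-y|)^{-m-1}dy'\le C(1+\tau d(x))^{-2}.
\]
Consequently
\[
\tau^2J\le C_1\eta\tau^2K+C_R'\Big(\int_De^{2\tau\vp}f^2dx+\tau\int_{\pa D}e^{2\tau\vp}b^2dS\Big),
\]
where $C_1$ depends only on $m$ and $p$. With $\eta=1/(2C_0C_1)$, this and (\ref{two}) give (\ref{car}).
\end{proof}

A first consequence is that smallness passes from the interior to the boundary.

\begin{corollary}\label{up}
There are $\e,\kappa,\theta\in(0,1)$ and $C>0$, depending only on $m$, with the following property. For every $\e$-flat pair, the set $G=B_1\cap\{x_m>\kappa\}$ satisfies $G\Subset D$, and every solution $u$ with data $(0,0)$ in $B_1$ satisfies
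\[
\|u\|_{L^2(D\cap B_\kappa)}\le C\|u\|_{H^1(G)}^\theta\|u\|_{H^1(D\cap B_1)}^{1-\theta}.
\]
\end{corollary}

\begin{proof}
The weight $\vp=x_m+3x_m^2-|x|^2$ is admissible at $0$. Take $\rho\le1/2$ and $\e$ from Theorem \ref{carl}, put $\kappa=\rho^2/32$, and require $\e\le\kappa/2$. Then $|x_m|\le\kappa/2$ on $\pa D\cap\ol B_1$. We have $\vp\ge-2\kappa$ in $B_\kappa$, while $\vp\le-4\kappa$ if $|x|\ge\rho/2$ and $|x_m|\le\kappa$.

Apply (\ref{car}) to $\zeta u$, where $\zeta\in C_0^\infty(B_\rho)$ equals $1$ on $B_{\rho/2}$. By (\ref{cut}) and the trace inequality,
\[
\|u\|_{L^2(D\cap B_\kappa)}\le Ce^{C\tau}\|u\|_{H^1(G)}+Ce^{-2\kappa\tau}\|u\|_{H^1(D\cap B_1)}
\]
for $\tau\ge\tau_0$. After enlarging $C$, this holds for all $\tau\ge0$. Choose $\tau$ so that the two terms are equal.
\end{proof}

\section{The doubling index at boundary points}\label{s4}

Let $\e_j\to0$, $\tau_j\to\infty$, $R_j\to R\in(0,\infty]$ and $v_j\in\cS_{\e_j}(R_j)$. Suppose that $\tau_j^{-1}\ln|v_j|$ is bounded above on each compact subset of $B_R$, uniformly for large $j$. The \emph{profile} of this sequence is
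\[
h(x)=\sup\Big\{\limsup_{j\to\infty}\tau_j^{-1}\ln|v_j(x^j)|;\ x^j\to x\Big\}\in[-\infty,\infty),\qquad x\in B_R .
\]
It is upper semicontinuous and even in $x_m$. Put $M(y,r)=\max_{\ol B(y,r)}h$, and write $E_j$, $N_j$ for the quantities attached to $v_j$. If $y^j\to y$ and $\ol B(y,r)\subset B_R$, then
\begin{equation}\label{EM}
\sup_{B(y,r)}h\le\limsup_{j\to\infty}\tau_j^{-1}\ln E_j(y^j,r)\le M(y,r).
\end{equation}
The first inequality follows from (P1). It also holds when $y^j=0$ and $r=R_j=R$. The second follows by considering a maximum point of $|v_j|$ on $\ol B(y^j,r)$.

\begin{lemma}\label{mp}
Let $h$ be a profile.

{\rm i)} If $\vp$ is admissible at $x^0\in B_R$ and $h(x^0)>-\infty$, then the restriction of $h+\vp$ to $\{x_m\ge0\}$ has no local maximum at $x^0$.

{\rm ii)} Let $y\in\Pi$ and $c>0$, and let $G\Subset B_R\setminus\{y\}$ be open. Let $q$ be a quadratic polynomial such that $\pa_mq>0$ on $\ol G\cap\Pi$ and $q''(e,e)+q''(\tilde e,\tilde e)\ge1$ for all orthonormal pairs $e,\tilde e$. Suppose that the maximum of $h-c\ln|x-y|$ over $G^+=\ol G\cap\{x_m\ge0\}$ is finite, and let $\mathcal Z$ be the set where it is attained. Then $\max_{\mathcal Z}q$ is attained at a point of $\mathcal Z\cap\pa G$.

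{\rm iii)} Let $y\in\Pi$, $0<r_1<r_2$, $\ol B(y,r_2)\subset B_R$, $c_0\in\R$ and $c>0$. If $M(y,r)\le c_0+c\ln r$ for $r=r_1$ and $r=r_2$, then the same holds for all $r\in[r_1,r_2]$. In particular, $M(y,r)$ is convex in $\ln r$ on any interval where it is finite.
\end{lemma}

\begin{proof}
i) Suppose that there is a local maximum at $x^0$. Subtracting $|x-x^0|^4$ and a constant from $\vp$, we may assume that it is strict and equal to $0$. Take $\rho$ small enough for this and for Theorem \ref{carl}. There is $\delta>0$ such that $h+\vp\le-2\delta$ on the part of the shell $S=\{\rho/4\le|x-x^0|\le\rho\}$ where $x_m\ge0$.

Let $u_j$ be the solution which defines $v_j$. Since $T_j$ tends to the identity locally uniformly, $e^{\tau_j\vp}|u_j|\le e^{-\delta\tau_j}$ on $\ol D_j\cap S$ for large $j$. Let $\zeta\in C_0^\infty(B(x^0,3\rho/4))$ equal $1$ on $B(x^0,\rho/2)$. By Caccioppoli's inequality on balls of radius $1/\tau_j$, the $L^2$ norm of $e^{\tau_j\vp}\n u_j$ over $D_j\cap\operatorname{supp}\n\zeta$ is at most $C\tau_je^{-\delta\tau_j}$. Hence (\ref{car}) and (\ref{cut}) give
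\[
\|e^{\tau_j\vp}u_j\|_{L^2(D_j\cap B(x^0,\rho/2))}\le Ce^{-\delta\tau_j}.
\]
Using (P1) on balls of radius $1/\tau_j$, we get $e^{\tau_j\vp}|u_j|\le C\tau_j^{m/2}e^{-\delta\tau_j}$ on $\ol D_j\cap B(x^0,\rho/4)$. Thus $(h+\vp)(x^0)\le-\delta$, a contradiction.

ii) Put $\vp_t=-c\ln|x-y|+tq$. At a point $x\in G^+$ let $\vartheta=(x-y)/|x-y|$ and $e=\n\vp_t/|\n\vp_t|$. Then $e=-\vartheta+O(t)$, uniformly on $G^+$. If $\tilde e$ is a unit vector orthogonal to $e$, then
\[
\vp_t''(e,e)+\vp_t''(\tilde e,\tilde e)\ge-\frac{2c}{|x-y|^2}\big[1-(e\cdot\vartheta)^2-(\tilde e\cdot\vartheta)^2\big]+t\ge t-Ct^2 .
\]
Moreover, $\pa_m\vp_t=t\,\pa_mq>0$ on $\ol G\cap\Pi$. So for small $t>0$ the weight $\vp_t$ is admissible at every point of $G^+$. By i), the maximum of $h+\vp_t$ over $G^+$ is attained at some $x^t\in\pa G$. For $z\in\mathcal Z$,
\[
0\le(h+\vp_0)(z)-(h+\vp_0)(x^t)\le t\,[q(x^t)-q(z)].
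\]
By upper semicontinuity, any cluster point of $x^t$ as $t\to0$ lies in $\mathcal Z\cap\pa G$. By the same inequality it maximizes $q$ on $\mathcal Z$.

iii) Apply ii) to $G=\{r_1<|x-y|<r_2\}$ and $q=|x|^2+x_m$. Since $h$ is even, we get $h\le c_0+c\ln|x-y|$ in $G$, and the first assertion follows. Convexity follows because $M(y,\cdot)$ is nondecreasing.
\end{proof}

\begin{lemma}\label{mono}
For every $\gamma>0$ there is $\e>0$ such that:

{\rm i)} if $v\in\cS_\e(4)$, then $m+N(0,1)\le e^\gamma(m+N(0,2))$;

{\rm ii)} if $v\in\cS_\e(2)$ and $N(0,1)\le1/2$, then $|v(0)|\ge E(0,1)/2$.
\end{lemma}

\begin{proof}
i) Suppose that $v_j\in\cS_{\e_j}(4)$, with $\e_j\to0$, violate the inequality. Normalize them by $E_j(0,2)=1$, and put $\tau_j=N_j(0,1)$. Then $N_j(0,2)\le e^{-\gamma}\tau_j$.

If $\tau_j$ has a bounded subsequence, (P2) and Fatou's lemma give a nonzero harmonic function with $m+N(0,1)\ge e^\gamma(m+N(0,2))$. This contradicts the monotonicity of $N$ for harmonic functions.

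If $\tau_j\to\infty$, the sequence has a profile in $B_4$, by (P1). From (\ref{EM}) we get $M(0,2)\ge0$, $M(0,r_1)\le-\ln2$ for $r_1<1$, and $M(0,r_2)\le e^{-\gamma}\ln2$ for $r_2<4$. Apply Lemma \ref{mp} iii) and let $r_1\to1$, $r_2\to4$. This gives $M(0,2)\le\frac12(e^{-\gamma}-1)\ln2<0$, a contradiction.

ii) Otherwise (P2) gives a harmonic function with $E(0,1)=1$, $E(0,2)^2\le2$ and $v(0)^2\le1/4$. But (\ref{harm}) implies $E(0,2)^2\ge4(1-v(0)^2)\ge3$.
\end{proof}

Fix $C_*=C_*(m)\ge1$ such that, for all $\rho\in(0,1)$, the unit sphere of $\Pi$ can be covered by at most $C_*\rho^{2-m}$ balls of radius $\rho/2$, and the closed unit ball of $\Pi$ by at most $C_*\rho^{1-m}$ such balls. The next lemma is the source of the exponent $n-2$.

\begin{lemma}\label{pinch}
For every $\rho\in(0,1)$ there is an integer $k\ge10$ with the following property. If $v\in\cS_{1/k}(3\cdot2^k)$ and $\Lambda\ge1/2$, then the set
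\[
\big\{y\in\Pi\cap\ol B_1;\ |N(y,2^i)-\Lambda|\le\Lambda/k\ \text{ for all integers }|i|\le k\big\}
\]
can be covered by at most $C_*\rho^{2-m}$ closed balls of radius $\rho$.
\end{lemma}

\begin{proof}
{\it Step 1.} Suppose that the assertion fails for every $k=j\ge10$, with a function $v_j$, a level $\Lambda_j$ and a set $F_j$. Along a subsequence, $\Lambda_j\to\Lambda\in[1/2,\infty]$, and the nonempty compact sets $F_j$ converge in the Hausdorff metric to a compact set $F$.

The boundary of $\conv F$ in $\Pi$ is contained in the image of the unit sphere of $\Pi$ under the nearest point projection onto $\conv F$. To see this, follow an outer normal ray from a boundary point. The projection is $1$-Lipschitz, so this boundary is covered by at most $C_*\rho^{2-m}$ balls of radius $\rho/2$. If it contained $F$, the doubled balls would cover $F_j$ for large $j$. Hence some $y_*\in F$ is an interior point of $\conv F$ in $\Pi$. We shall show that this is impossible.

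For each $y\in F$ choose $y^j\in F_j$ with $y^j\to y$, and normalize $v_j$ by $E_j(y_*^j,1)=1$. For every fixed $i\in\mathbb Z$, the definition of $F_j$ gives
\begin{equation}\label{lin}
\log_2E_j(y^j,2^i)=\log_2E_j(y^j,1)+(i+o(1))\Lambda_j .
\end{equation}

\medskip

{\it Step 2.} Let $\Lambda<\infty$. By (\ref{lin}) and (P2), a subsequence of $v_j$ converges locally uniformly to a nonzero entire harmonic function $v$, even in $x_m$. It satisfies $N(y,2^i)=\Lambda$ for all $y\in F$ and $i\in\mathbb Z$. Letting $i\to\pm\infty$ in (\ref{harm}), we see that $v$ is homogeneous of degree $\Lambda$ about each $y\in F$, that is, $(x-y)\cdot\n v=\Lambda v$. Subtracting these identities gives $(y-y_*)\cdot\n v=0$. The vectors $y-y_*$ span $\Pi$, so $v$ depends only on $x_m$. Being harmonic and even, $v$ is constant. This contradicts $\Lambda>0$.

\medskip

{\it Step 3.} Let $\Lambda=\infty$. By (\ref{lin}) and (P1), the sequence has a profile $h$ on $\R^m$, with $\tau_j=\Lambda_j$. For $y\in F$ put $c(y)=\limsup_j\tau_j^{-1}\ln E_j(y^j,1)$. This number is finite, by (\ref{lin}) and the inclusions $B(y^j,1)\subset B(y_*^j,4)$ and $B(y_*^j,1)\subset B(y^j,4)$. From (\ref{EM}) and (\ref{lin}),
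\[
M(y,r)\le c(y)+i\ln2\le M(y,2^i)\qquad\text{for }0<r<2^i,\ i\in\mathbb Z.
\]
Thus $M(y,r)$ is finite. By Lemma \ref{mp} iii) it is convex in $\ln r$, hence continuous. So it equals $c(y)+\ln r$ at every $r=2^i$, and by convexity at every $r>0$. Since
\[
M(y_*,r-2)\le M(y,r)\le M(y_*,r+2),
\]
letting $r\to\infty$ gives $c(y)=c(y_*)=0$. We have proved that
\begin{equation}\label{cone}
M(y,r)=\ln r\qquad\forall\,y\in F,\ r>0 .
\end{equation}
In particular, $h(x)\le\ln|x-y|$ for all $x$ and all $y\in F$.

Move the origin to $y_*$, and call $x\ne0$ a contact point if $h(x)=\ln|x|$. At a contact point, $|x|\le|x-y|$ for all $y\in F$, so that $x\cdot y\le|y|^2/2\le2$. The bound $x\cdot y\le2$ extends to $y\in\conv F$, and this set contains a neighborhood of $0$ in $\Pi$. Hence there is $r_0>0$ such that $|x'|\le r_0$ at every contact point.

By (\ref{cone}) and evenness, there is a contact point $x^*$ with $|x^*|=4r_0$ and $x_m^*\ge0$. Then $3r_0\le x_m^*\le4r_0$. We apply Lemma \ref{mp} ii) with $y=0$, $c=1$ and
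\[
G=\{|x'|<2r_0,\ |x_m-4r_0|<2r_0\},\qquad q=|x'|^2-\tfrac12(x_m-4r_0)^2 .
\]
This is allowed, because $\ol G$ does not meet $\Pi$ and $q''(e,e)+q''(\tilde e,\tilde e)=4-3(e_m^2+\tilde e_m^2)\ge1$. Here $\mathcal Z$ is the set of contact points in $\ol G$. It contains $x^*$, and $q(x^*)\ge-r_0^2/2$. On $\mathcal Z\cap\pa G$ we have $|x'|\le r_0$ and $|x_m-4r_0|=2r_0$, so $q\le-r_0^2$ there. This contradicts Lemma \ref{mp} ii).
\end{proof}

\section{Interpolation inequality with observation on a thin boundary set}\label{s5}

We first prove a local estimate. Note that $\alpha+1>m-2$.

\begin{proposition}\label{small}
There is $\e>0$, depending only on $m$ and $\alpha$, with the following property. Let $\omega\ne0$ be a nonnegative Borel measure on $\Sigma=\Pi\cap\ol B_{1/2}$ such that $\omega(\ol B(x,r))\le C_\omega r^{\alpha+1}$ for all $x$ and $r$. Then there are $C>0$ and $\theta\in(0,1)$ such that
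\begin{equation}\label{sm}
\|v\|_{L^2(B_{1/2})}\le C\|v\|_{L^2(\omega)}^\theta\|v\|_{L^2(B_4)}^{1-\theta}\qquad\forall\,v\in\cS_\e(4).
\end{equation}
\end{proposition}

\begin{proof}
{\it Step 1.} We fix the parameters in the following order. Choose an integer $\ell\ge1$ such that $\rho=2^{-\ell}$ satisfies
\begin{equation}\label{rho}
16\,C_*\rho^{\alpha+3-m}\le1 .
\end{equation}
Take $k$ from Lemma \ref{pinch}. Choose $\sigma>0$, and then $\gamma>0$, such that
\begin{equation}\label{par}
(e^{2\sigma}-1)(2m+1)\le\frac1k,\qquad4k\ell^2\gamma\le\sigma,\qquad e^\gamma<2^{1/\ell}.
\end{equation}
Finally, take $\e\le1/k$ from Lemma \ref{mono}.

Let $v\in\cS_\e(4)$. For $x\in\Sigma$ and integers $i\ge0$ put
\[
N_i(x)=N(x,2^{-i}),\qquad\cN=m+\log_2\frac{\|v\|_{L^2(B_4)}}{\|v\|_{L^2(B_{1/2})}},\qquad\Psi_i(x)=\ln\frac{\cN}{m+N_i(x)}+\gamma i .
\]
Since $B_{1/2}\subset B(x,1)$, we have $m+N_0(x)\le\cN$. By (\ref{scale}) and Lemma \ref{mono} i),
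\begin{equation}\label{psi}
0\le\Psi_0(x)\le\Psi_1(x)\le\cdots,\qquad\text{and hence}\quad N_i(x)\le\cN e^{\gamma i}.
\end{equation}
Let $G_i$ be the set of those $x\in\Sigma$ for which $m+N_i(x)\ge\cN e^{-\gamma i}$ and $N_l(x)>1/2$ for $0\le l\le i$.

\medskip

{\it Step 2.} We claim that, with $C$ independent of $v$ and $i$,
\begin{equation}\label{claim}
\omega(G_i)\le C2^{-i/\ell}.
\end{equation}
Put $J=\lfloor i/\ell\rfloor$ and $K=\lfloor2\gamma i/\sigma\rfloor$. By (\ref{par}), $2k\ell K\le J+1$. For $x\in G_i$ we have $\Psi_i(x)\le2\gamma i$. So the integers
\[
\kappa_j=\lfloor\Psi_{j\ell}(x)/\sigma\rfloor,\qquad0\le j\le J,
\]
form a nondecreasing sequence in $\{0,\dots,K\}$. There are $\binom{J+1+K}{K}\le4^{J+1}$ such sequences. Fix one of them, and let $F$ be the set of points of $G_i$ which produce it. We may assume that $F$ contains a point $x^*$.

Call $j\in\{0,\dots,J-1\}$ good if $k\le j\le J-k$ and $\kappa_{j-k}=\kappa_{j+k}$, and bad otherwise. The sequence has at most $K$ jumps, so at most $2k(K+1)$ indices are bad.

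Let $j$ be good, and put $\Lambda=N_{j\ell}(x^*)>1/2$. For $x\in F$ and $|l-j\ell|\le k$, (\ref{psi}) gives $|\Psi_l(x)-\Psi_{j\ell}(x^*)|<\sigma$. Therefore
\[
|\ln(m+N_l(x))-\ln(m+\Lambda)|\le\sigma+\gamma k\le2\sigma,
\]
and by (\ref{par}),
\[
|N_l(x)-\Lambda|\le(e^{2\sigma}-1)(m+\Lambda)\le\Lambda/k .
\]
For $z\in\Sigma$ we have $v(z+\rho^j\,\cdot)\in\cS_{1/k}(3\cdot2^k)$, because $\rho^j\le2^{-k}$. By Lemma \ref{pinch}, $F\cap\ol B(z,\rho^j)$ is covered by at most $C_*\rho^{2-m}$ closed balls of radius $\rho^{j+1}$. If $j$ is bad, $C_*\rho^{1-m}$ such balls suffice. In both cases the centers may be taken in $\Sigma$, by projecting them onto this convex set.

Starting from $\ol B_1$ and using this for $j=0,\dots,J-1$, we cover $F$ by at most
\[
(C_*\rho^{2-m})^J\rho^{-2k(K+1)}\le\rho^{-2k}\,2^{J+1}(C_*\rho^{2-m})^J
\]
closed balls of radius $\rho^J$. Summing over the sequences and using (\ref{rho}), we get
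\[
\omega(G_i)\le C\big(8C_*\rho^{\alpha+3-m}\big)^J\le C2^{-J},
\]
which proves (\ref{claim}).

\medskip

{\it Step 3.} Let $i(x)\le\infty$ be the first index $i$ with $N_i(x)\le1/2$, and put $S(x)=\sum_{0\le i<i(x)}N_i(x)$. If $i<i(x)$ and $x\notin G_i$, then $N_i(x)\le\cN e^{-\gamma i}$. By (\ref{psi}), (\ref{claim}) and (\ref{par}),
\begin{equation}\label{S}
\int_\Sigma S\,d\omega\le\cN\sum_{i\ge0}\big(e^{-\gamma i}\omega(\Sigma)+e^{\gamma i}\omega(G_i)\big)\le C\cN .
\end{equation}
Each term of $S$ exceeds $1/2$, so $i(x)<\infty$ for $\omega$-almost every $x$. At such a point, Lemma \ref{mono} ii) gives
\[
|v(x)|\ge\tfrac12E(x,2^{-i(x)})\ge2^{-S(x)-3/2}E(x,2)\ge c\,2^{-S(x)}\|v\|_{L^2(B_{1/2})}.
\]
By Jensen's inequality and (\ref{S}), $\|v\|_{L^2(\omega)}\ge c\,2^{-C\cN}\|v\|_{L^2(B_{1/2})}$. In view of the definition of $\cN$, this is (\ref{sm}) with $\theta=1/(1+C)$.
\end{proof}

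We now return to $\Om$ and set
\[
X=(-2,2)\times\Om,\qquad Y=(-1,1)\times\Om,\qquad Z=(-2,2)\times\pa\Om .
\]
The first variable is called $s$, and $Z$ carries the measure $ds\,d\mu$. Lemma \ref{trace}, applied for each $s$, gives $\|z\|_{L^2(Z)}\le C\|z\|_{H^1(X)}$. For complex valued functions put
\[
\mathcal B(z,\zeta)=\int_X\big(z_s\ol{\zeta_s}+\ba\n_xz\cdot\n_x\ol\zeta\,\big)dx\,ds,\qquad\mathcal V=\{\zeta\in H^1(X);\ \zeta|_{s=\pm2}=0\}.
\]

\begin{theorem}\label{glob}
With $\Om$, $\ba$ and $\mu$ as in Theorem \ref{main}, there are $C>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{gl}
\|z\|_{L^2(Y)}\le C\|z\|_{L^2(Z)}^\theta\|z\|_{H^1(X)}^{1-\theta}
\end{equation}
whenever $z\in H^1(X)$ and $\mathcal B(z,\zeta)=0$ for all $\zeta\in\mathcal V$.
\end{theorem}

\begin{proof}
We may treat real and imaginary parts separately, so let $z$ be real with $\|z\|_{H^1(X)}=1$. Then $\delta=\|z\|_{L^2(Z)}\le C$. Fix $\e$ small enough for Corollary \ref{up} and Proposition \ref{small}.

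\medskip

{\it Step 1.} We construct charts. Extend $\mathbf b=\operatorname{diag}(1,\ba)$ to a symmetric Lipschitz matrix function on $\R^m$. For $P\in Z$ put
\[
\Phi(x)=P+r\,\mathbf b(P)^{1/2}Ox,
\]
where the orthogonal matrix $O$ is chosen so that $(0,\dots,0,1)$ is the inner normal of $\Phi^{-1}(X)$ at $0$. Since $\pa\Om$ is $C^1$, for small $r$ the set $\Phi^{-1}(X)$ coincides in $B_5$ with the region above an $\e$-Lipschitz graph through $0$. The coefficient matrix of the equation for $u=z\circ\Phi$ is
\[
Q=O^T\mathbf b(P)^{-1/2}(\mathbf b\circ\Phi)\,\mathbf b(P)^{-1/2}O .
\]
It equals $I$ at $0$ and is $Cr$-Lipschitz. We extend it from $\ol B_5$ to $\R^m$ by composing with the nearest point projection. For small $r$ we obtain an $\e$-flat pair, and $u$ is a solution with data $(0,0)$ in $B_5\supset T(B_4)$. In particular, $z$ is continuous up to $Z$ by (P1), and its trace is its restriction.

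\medskip

{\it Step 2.} Take $P\in\{0\}\times\operatorname{supp}\mu$. The bi-Lipschitz map $\Phi\circ T$ sends $\Sigma$ onto a neighborhood of $P$ in $Z$. Let $\omega$ be the pull-back of $ds\,d\mu$ to $\Sigma$. By (\ref{fro}), it satisfies the assumptions of Proposition \ref{small}. Hence there is a ball $B\Subset X$, independent of $z$, such that $\|z\|_{L^2(B)}\le C\delta^{\theta_1}$ for some $\theta_1>0$. By Lemma \ref{inter}, for each open $G\Subset X$ there are $C_G,\theta_G>0$ with
\begin{equation}\label{G}
\|z\|_{H^1(G)}\le C_G\delta^{\theta_G}.
\end{equation}

\medskip

{\it Step 3.} By Corollary \ref{up} and (\ref{G}), every $P\in[-1,1]\times\pa\Om$ has a neighborhood $\mathcal O_P$ such that $\|z\|_{L^2(X\cap\mathcal O_P)}\le C_P\delta^{\theta_P}$, with $\theta_P>0$. Finitely many of these neighborhoods and one set $G\Subset X$ cover $\ol Y$. Taking the smallest of the exponents gives (\ref{gl}).
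\end{proof}

\section{Proof of Theorem \ref{res}}\label{s6}

We estimate the resolvent on the imaginary axis and then move off the axis by perturbation.

\begin{proof}
By Lemma \ref{gen}, there is $\xi_0>0$ such that $(A_0-i\xi I)^{-1}$ exists and is uniformly bounded for real $\xi$ with $|\xi|\le\xi_0$. Let $\xi$ be real with $|\xi|\ge\xi_0$, let $U=(u^0,u^1)\in D(A_0)$, and put $F=(f^0,f^1)=(A_0-i\xi I)U$.

\medskip

{\it Step 1.} We have $u^1=i\xi u^0+f^0$ and $\cP u^0=f^1+i\xi f^0-\xi^2u^0$. By (\ref{dom}), for all $\zeta\in H^1(\Om)$,
\begin{equation}\label{helm}
\int_\Om\big(\ba\n u^0\cdot\n\ol\zeta-\xi^2u^0\ol\zeta\,\big)dx=\mathcal G(\zeta):=-\int_\Om(f^1+i\xi f^0)\ol\zeta\,dx-\int_{\pa\Om}u^1\ol\zeta\,d\mu .
\end{equation}
Put $\delta=\|\mathcal G\|_{H^1(\Om)^*}+\|u^0\|_{L^2(\mu)}$. By (\ref{diss}), $\|u^1\|_{L^2(\mu)}^2\le\|F\|_0\|U\|_0$. Since $u^0=(u^1-f^0)/(i\xi)$, Lemma \ref{trace} gives
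\begin{equation}\label{delta}
\delta\le C(1+|\xi|)\|F\|_0+C\|F\|_0^{1/2}\|U\|_0^{1/2}.
\end{equation}

\medskip

{\it Step 2.} Put $v(s,x)=e^{\xi s}u^0(x)$. By (\ref{helm}) and an integration by parts in $s$,
\[
\mathcal B(v,\zeta)=\int_{-2}^2e^{\xi s}\mathcal G(\zeta(s,\cdot))\,ds\qquad\forall\,\zeta\in\mathcal V .
\]
The form $\mathcal B$ is coercive on $\mathcal V$. So there is $w\in\mathcal V$ satisfying the same identity, and $\|w\|_{H^1(X)}\le Ce^{2|\xi|}\delta$. Theorem \ref{glob} applies to $z=v-w$. With $\mathcal E=\|u^0\|_{H^1(\Om)}+\delta$, we have
\[
\|z\|_{L^2(Z)}\le Ce^{2|\xi|}\delta,\qquad\|z\|_{H^1(X)}\le Ce^{3|\xi|}\mathcal E .
\]
Therefore
\[
\|u^0\|_{L^2(\Om)}\le\|v\|_{L^2(Y)}\le\|z\|_{L^2(Y)}+\|w\|_{L^2(Y)}\le Ce^{3|\xi|}\delta^\theta\mathcal E^{1-\theta}.
\]
Taking $\zeta=u^0$ in (\ref{helm}) gives $\mathcal E\le C(1+|\xi|)\|u^0\|_{L^2(\Om)}+C\delta$. Hence $\mathcal E\le Ce^{4|\xi|}\delta^\theta\mathcal E^{1-\theta}$, that is,
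\begin{equation}\label{u0}
\|u^0\|_{H^1(\Om)}\le Ce^{4|\xi|/\theta}\delta .
\end{equation}

\medskip

{\it Step 3.} From (\ref{delta}), (\ref{u0}) and $u^1=i\xi u^0+f^0$ we obtain
\[
\|U\|_0\le Ce^{C|\xi|}\big(\|F\|_0+\|F\|_0^{1/2}\|U\|_0^{1/2}\big).
\]
By Young's inequality, there is $C_1$ such that
\begin{equation}\label{apr}
\|U\|_0\le C_1e^{C_1|\xi|}\|(A_0-i\xi I)U\|_0\qquad\forall\,U\in D(A_0),\ \xi\in\R .
\end{equation}
The open right half-plane lies in the resolvent set of $A_0$. A spectral point on the imaginary axis would thus be a boundary point of the spectrum, hence an approximate eigenvalue. This is excluded by (\ref{apr}). So $(A_0-i\xi I)^{-1}$ exists and has norm at most $C_1e^{C_1|\xi|}$.

By a Neumann series, $(A_0-\lambda I)^{-1}$ exists and has norm at most $2C_1e^{C_1|\operatorname{Im}\lambda|}$ whenever $|\operatorname{Re}\lambda|\le e^{-C_1|\operatorname{Im}\lambda|}/(2C_1)$. Theorem \ref{res} follows.
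\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

We use the following theorem of Batty and Duyckaerts \cite[Theorem 1.5]{BD}, which extends \cite[Th\'eor\`eme 3]{B}. Let $B$ generate a bounded $C_0$-semigroup on a Banach space and have no spectrum on $i\R$. Suppose that $\|(B-i\xi I)^{-1}\|\le\mathcal M(|\xi|)$ for real $\xi$, with $\mathcal M$ continuous and increasing, and put
\[
\mathcal M_{\log}(\xi)=\mathcal M(\xi)\big[\ln(1+\mathcal M(\xi))+\ln(1+\xi)\big].
\]
Then for each integer $k\ge1$ there is $C_k$ such that $\|e^{tB}(I-B)^{-k}\|\le C_k[\mathcal M_{\log}^{-1}(t/C_k)]^{-k}$ for all large $t$.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{gen} and Theorem \ref{res}, this applies to $B=A_0$ with $\mathcal M(\xi)=Ce^{C\xi}$. Here $\mathcal M_{\log}^{-1}(t)\ge c\ln t$ for large $t$. Since the semigroup is bounded, we get
\[
\|e^{tA_0}U\|_H\le\frac{C_k}{[\ln(2+t)]^k}\|(I-A_0)^kU\|_H\qquad\forall\,U\in D(A_0^k),\ t\ge0 .
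\]
Given $(u^0,u^1)\in D(A^k)$, take $U=(u^0-u_\infty,u^1)$. By Lemma \ref{gen}, $U\in D(A_0^k)$ and $e^{tA_0}U=e^{tA}(u^0,u^1)-(u_\infty,0)$. Since $|u_\infty|\le C\|(u^0,u^1)\|_H$, we obtain (\ref{decay}).
\end{proof}

\end{document}
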